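\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{{\sf P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact critical scaling at the empty-road transition
in 1D driven flow with nonlocal hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The open asymmetric exclusion process with nonlocal hops at rate $p$ has a transition from a populated phase to an empty road. So far this transition has been studied by simulations and cluster approximations. We treat it rigorously. The phase boundary is fixed by the entry current $J$ and by the front velocity $u$ of a free cluster. Along the whole critical line, where $J=p$ and $u>0$, the rescaled particle number converges with all its moments to the maximum of a Brownian motion with drift. We obtain the finite-size scaling functions in closed form, the exponents $\beta=1$ and $\nu=2$, a critical Binder cumulant equal to zero, and a relaxation time $L/u$ for a road of length $L$. The current is smooth across this line and analytic in the entry rate. The density fluctuations stay bounded, which rules out the logarithmic divergence suggested by the simulations.
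\end{abstract}

\maketitle

\section{Introduction}

One-dimensional (1D) driven lattice gases are among the simplest systems with phase transitions far from equilibrium. Most of what is firmly known about these transitions comes from processes with an explicit stationary state, such as the open asymmetric exclusion process (ASEP)~\cite{Derrida}. When particles cluster, an explicit solution is rarely available, and critical exponents are usually estimated from simulations.

In this paper we derive the critical behavior of one such process without knowing its stationary state. Ha, Park, and den Nijs (HPN)~\cite{HPN} added to the ASEP a nonlocal hop, which takes a particle to the site behind its predecessor. They found numerically that frequent nonlocal hops produce an empty-road (ER) phase. From the reservoir-controlled (C) phase the transition is continuous, with $\beta\approx1$ and $\nu\approx2$. At larger entry rates they found a first-order transition, which they attributed to a reversal of the cluster drift. Their explanation of the exponents assumes that a mother cluster at the entrance sets the current and receives no feedback from the free clusters downstream.

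Several neighboring processes have been studied. On a ring, the gaps between particles evolve as the masses of the chipping model~\cite{MKB}. Its phase boundary is known for symmetric hops~\cite{RM}, while Rajesh and Krishnamurthy argued that a bias removes the transition in 1D~\cite{RK}. The open symmetric process was treated by simulations and a cluster mean-field theory~\cite{NHP}. The exclusive queueing process has a phase boundary of similar shape, with diffusive growth on its curved part~\cite{Arita,AS}, but it has a matrix product stationary state. For the open asymmetric process with nonlocal hops we know of no results beyond those of HPN.

We prove that the feedback on the entrance decays exponentially in time. This reduces the C-ER transition to a queue that is observed for a finite time. We obtain the full limiting distribution of the particle number, and with it the exponents, the scaling functions, and the relaxation time. We also determine the phase at every point off the phase boundary. We do not determine the order of the transition at which the front velocity reverses.

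This paper is organized as follows. Section~\ref{model} states the phase diagram. Sections~\ref{free} and~\ref{mother} give the estimates for free clusters and for the entrance region. Section~\ref{critical} states the scaling properties, and section~\ref{separate} completes the proofs. Section~\ref{ending} lists open questions. All simulation values quoted are from Ref.~\cite{HPN}.

\section{Phase diagram}
\label{model}

The road has sites $1\le x\le L$, each holding at most one particle. We allow $L=\infty$. Let $0<p<1$, $r=1-p$, and $\alpha>0$. In continuous time the rules are:

(1) Each particle has a Poisson clock, with local rings at rate $r$ and nonlocal rings at rate $p$.

(2) At a local ring the particle advances by one site if that site is empty. From site $L$ it leaves the road.

(3) At a nonlocal ring it moves to the site behind the next particle. If there is none, it leaves the road.

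(4) An entry clock rings at rate $\alpha$ and fills site 1 if that site is empty.

For finite $L$ the stationary state is unique, since the empty road $\emptyset$ can be reached from every state. We write $J_L$ for its current, $N_r$ for the particle number, and $\rho_r=\av{N_r}/L$ for the density. The letters $c$ and $C$ denote positive constants that may change from line to line.

Two quantities fix the phase diagram. Let $A(t)$ count the entries in $(0,t]$. The entry current is
\begin{equation}
J(\alpha,p)=\lim_{t\to\infty}\av{A(t)}_\emptyset/t\qquad(L=\infty).
\label{Jdef}
\end{equation}
The front velocity $u(p)$ is the asymptotic velocity of the foremost remaining particle when a packed half line evolves by rules (1)--(3). We will show that both limits exist and prove the following.

(P1) The velocity $u(p)$ is continuous and strictly decreasing. It has one zero $p_*$, and $1/4\le p_*\le2/5$.

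(P2) For each $p<p_*$ the equation $J(\alpha,p)=p$ has one solution $\alpha_c(p)$, which is smooth and strictly increasing in $p$. We call its graph the critical line. Near this line $J$ is infinitely differentiable in $(\alpha,p)$ and analytic in $\alpha$, and $|J_L-J|\le Ce^{-cL}$. On the line, $\partial_\alpha J>0$ and $\partial_p(J-p)<0$.

(P3) If $p<p_*$ and $\alpha>\alpha_c(p)$, the road is populated: $\rho_r\ge(J-p)/r>0$ for all $L$.

(P4) If $p>p_*$, or if $p<p_*$ and $\alpha<\alpha_c(p)$, the road is in the ER phase: $\Prob(N_r>n)\le Ce^{-cn}$ uniformly in $L$.

The proofs compare systems that share their clocks. Label the particles in order of entry, so that the latest has label $A(t)$. Put $x_i=0$ for a particle still waiting and $x_i=\infty$ for one that has left. In terms of $y_i=x_i+i$, the local and nonlocal moves of a particle that has entered are
\begin{equation}
y_i\to\min(y_i+1,y_{i-1}),\qquad y_i\to y_{i-1},
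\label{update}
\end{equation}
after which a position beyond $L$ is replaced by $\infty$.

These maps are monotone, and so is rule (4). Two systems with common clocks therefore keep the order $x_i\le x_i'$. This remains true if the primed system has extra rings, a shorter road, or some of its local rings made nonlocal.

The empty road is the most advanced state with a given last label. Hence $\av{A(t)}_\emptyset$ is subadditive, the limit in Eq.~(\ref{Jdef}) exists, and $J_L\ge J$. Only the foremost particle in $[1,x]$ can cross the bond $(x,x+1)$, so $J_L\le p+r\av{n_x}$, where $n_x$ is the occupation of site $x$. Averaging over $x$ shows that (P3) follows from (P2).

We can also attach the clocks to the \emph{ranks} $k=A(t)-i$, which count particles from the entrance. Waiting particles have negative rank. The assignment of these clocks to labels depends only on the past, so the labels again receive independent Poisson clocks. Two roads with common rank clocks have common label clocks, after a shift of labels, during any interval in which their entries coincide.

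\section{Free cluster bounds}
\label{free}

Let $Q_i^{j,s}(t)$ evolve by Eq.~(\ref{update}) for all integers $i$, starting at time $s$ from the value 0 for $i\ge j$ and $\infty$ for $i<j$. It is the displacement of particle $i$ in a packed cluster with leader $j$. It is nonincreasing in $i$ and nondecreasing in $j$ and $t$.

The maps~(\ref{update}) commute with minima and with the addition of constants. Every nonincreasing solution of Eq.~(\ref{update}) is therefore a superposition of free clusters,
\begin{equation}
y_i(t)=\min_j\,[\,y_j(s)+Q_i^{j,s}(t)\,].
\label{super}
\end{equation}
This is the envelope property used by Sepp\"al\"ainen for exclusion processes~\cite{Sepp}. It defines a first-passage problem on coalescing random walks, related to that of Ref.~\cite{VV}.

Write $Q=Q^{0,0}$. The label $f(t)$ of the current leader is a Poisson process of rate $p$. The leader's displacement $W(t)=Q_{f(t)}(t)$ is at most the number of local rings received by the successive leaders. Repacking the cluster behind its leader can only increase $W$. By Kingman's subadditive ergodic theorem~\cite{Kingman}, $W(t)/t$ converges almost surely and in the mean to $w=\inf_S\av{W(S)}/S$. The front has moved by $F=W-f$, so $u=w-p$.

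We need a lower bound for all particles near the front. Define
\[
G(t)=\min_i\,[\,Q_i(t)+\lambda i\,].
\]
Fix $p_0$ and $\delta>0$, and put $w_0=w(p_0)$. We claim that there are $\lambda,\theta_0>0$ such that
\begin{equation}
\av{e^{-\theta G(t)}}\le Ce^{-\theta(w_0-\delta+\lambda p)t}
\label{G}
\end{equation}
for $0<\theta\le\theta_0$ and all $p$ near $p_0$.

We first show that, at $p=p_0$ and for each fixed $a$,
\begin{equation}
\Prob\big[Q_{\lfloor pS+a\sqrt S\rfloor}(S)\le(w_0-\delta/2)S\big]\to0
\label{edge}
\end{equation}
as $S\to\infty$. Since $f(S)-pS$ is of order $\sqrt S$, it suffices to prove this for the label $k=f(S)+\lceil a\sqrt S\rceil$, for every $a>0$. Start a second cluster at time $S$ with leader $k$. The two leader labels are independent Poisson processes until they meet, and they coincide afterwards. They meet before time $2S$ with probability at least $c(a)>0$, independently of the past.

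If they do meet, Eq.~(\ref{super}) gives $W(2S)\le Q_k(S)+W'$, where $W'$ has the law of $W(S)$. Therefore
\begin{align*}
c(a)\,&\Prob[Q_k(S)\le(w_0-\delta/2)S]\\
&\le\Prob[W(2S)\le(2w_0-\delta/4)S]\\
&\quad+\Prob[W'>(w_0+\delta/4)S].
\end{align*}
Both terms on the right tend to zero, which proves Eq.~(\ref{edge}).

Next we use a block argument of Kesten's type~\cite{Kesten}, with blocks of diffusive shape. Take an integer $h$ and a constant $K$, and set $S=h^2$, $\theta_0=K/S$, and $\lambda=h/K$. By Eq.~(\ref{super}), $Q_i(nS)$ is the minimum of
\[
\sum_{l=1}^nQ_{i_l}^{i_{l-1},(l-1)S}(lS)
\]
over $0=i_0\le i_1\le\dots\le i_n=i$. Put $m_l=\lfloor i_l/h\rfloor$. The $l$th term can only decrease when $i_{l-1}$ is replaced by $m_{l-1}h$ and $i_l$ by $(m_l+1)h$. Also $\theta_0\lambda i\ge m_n$. Sum over all sequences $m_l$ and use the independence of the time intervals. This gives
\begin{align*}
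\av{e^{-\theta_0G(nS)}}&\le q^n\,e^{-\theta_0(w_0-\delta+\lambda p)nS},\\
q&=\sum_{m\ge1}e^{1-d_m}\big\langle e^{-K[Q_{mh}(S)/S-w_0+\delta]}\big\rangle,
\end{align*}
where $d_m=m-ph$.

The variable in the last average vanishes unless $f(S)\le mh$. For $d_m<0$ this event has probability at most $e^{-d_m^2/2}$. The numbers $e^{1-d_m}\Prob[f(S)\le mh]$ thus sum to at most an absolute constant $C_1$. Those with $|d_m|>a$ sum to at most $\epsilon(a)$, where $\epsilon(a)\to0$ uniformly in $h$. Applying Eq.~(\ref{edge}) to the remaining terms, and using $w_0\le1$, we find at $p=p_0$
\[
\limsup_{h\to\infty}q\le C_1e^{-K\delta/2}+e^K\epsilon(a).
\]
Choose $K$, then $a$, then $h$ large, so that $q<1$. By continuity this persists near $p_0$. Since $G$ is nondecreasing in time, Eq.~(\ref{G}) holds at $\theta_0$. Jensen's inequality extends it to smaller $\theta$.

We can now prove (P1). Equation~(\ref{G}) and the bound $G\le W+\lambda f$ place every limit point of $\av{G(t)}/t-\lambda p$ in the interval $[w_0-\delta,\,w(p)]$. Hence $w$ is lower semicontinuous. As an infimum of continuous functions it is also upper semicontinuous.

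For the monotonicity, regard $r$ and $p$ as independent rates. The results above still apply, after a change of time unit. Extra local rings leave $f$ unchanged, so $w$ is nondecreasing in $r$.

To vary $p$, write $G(t)=\min_k[Q_k(s)+g_k]$ with $g_k=\min_i[Q_i^{k,s}(t)+\lambda i]$. An extra nonlocal ring of particle $k$ at time $s$ replaces $Q_k(s)$ by $Q_{k-1}(s)$. This raises the minimum for at most one $k$, and by no more than the simultaneous replacement for all $k$ does. The simultaneous replacement raises the mean by exactly $\lambda$, because the sequence $g_{k+1}-\lambda$ has the law of the sequence $g_k$ and is independent of $Q(s)$.

The derivative of a mean with respect to a Poisson rate is the integrated mean effect of one extra ring. Thus $\partial_p\av{G(t)}\le\lambda t$. For $p_1<p_2$ at fixed $r$, take $\lambda$ from Eq.~(\ref{G}) at $p_2$. It follows that $w(p_2)-\delta\le w(p_1)$ for every $\delta$. Along $r=1-p$ the function $w$ is therefore nonincreasing, and $u=w-p$ is strictly decreasing.

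It remains to locate the zero. Making all rings local yields the ordinary ASEP. There, by Rost's theorem~\cite{Rost}, particle $\lfloor vt\rfloor$ of a packed cluster has made $(1-\sqrt v)^2t+o(t)$ hops, for $0<v<1$. Hence
\begin{equation}
u(p)\ge1-2\sqrt p ,
\label{ulow}
\end{equation}
and $p_*\ge1/4$.

In the other direction, $d\av W/dt=r-p\av m$, where $m=Q_f-Q_{f+1}$ is the gap behind the leader. This gap dominates a walk on the nonnegative integers that steps up and down at rate $r$ each and is reset to zero at rate $2p$. The stationary law of that walk is geometric, with a ratio $\phi$ that solves $r(1-\phi)^2=2p\phi$. At $p=2/5$ we have $\phi=1/3$ and mean $1/2$, so $u(2/5)\le0$. This proves (P1).

\section{Mother cluster bounds}
\label{mother}

Fix a point $(\alpha_0,p_0)$ with $u_0=u(p_0)>0$ and $J_0=J(\alpha_0,p_0)\le p_0$. Fix also $0<\delta<u_0/3$. The estimates below are uniform for $(\alpha,p)$ in a neighborhood of this point and for $L_0\le L\le\infty$. The neighborhood, $L_0$, and the constants may depend on $\delta$.

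For each $\epsilon>0$, all small $\kappa>0$, and every initial state,
\begin{equation}
\av{e^{\kappa A(t)}}\le Ce^{\kappa(J_0+\epsilon)t}.
\label{Aexp}
\end{equation}
Indeed, choose $S$ with $\av{A(S)}_\emptyset<(J_0+\epsilon)S$. For some $\kappa>0$ we then have $\av{e^{\kappa A(S)}}_\emptyset<e^{\kappa(J_0+\epsilon)S}$. This strict inequality persists for nearby parameters and large $L$. It can be iterated because the empty road is the most advanced state, and Jensen's inequality covers smaller $\kappa$.

Take $\lambda$ and $\theta_0$ from Eq.~(\ref{G}), with $\delta/4$ in place of $\delta$, and put $\mu=\lambda+1$. Give particle $i$ on the road the weight
\[
v_i(t)=\exp\{\theta[\mu(A(t)-i)-x_i(t)]\},
\]
and let $V=\sum_iv_i$. The total weight is large when many particles are close to the entrance.

Call $(j,s)$ a source if particle $j$ enters at time $s$, or if $s=0$ and it is present initially. For $i\le A(t)$,
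\begin{equation}
y_i(t)\ge\min_{(j,s)}\,[\,y_j(s)+Q_i^{j,s}(t)\,],
\label{sources}
\end{equation}
where the minimum runs over the sources with $s\le t$. This holds initially and at each entry, and Eq.~(\ref{update}) preserves it. In terms of weights it gives $V(t)\le\sum_{(j,s)}v_j(s)\Gamma^{j,s}(t)$, where
\[
\Gamma^{j,s}(t)=e^{\theta\mu[A(t)-A(s)]}\sum_{i\ge j}e^{-\theta[Q_i^{j,s}(t)+\lambda(i-j)]}.
\]

For small $\theta$, and conditionally on the past up to time $s$,
\begin{equation}
\av{\Gamma^{j,s}(t)}\le Ce^{-c_0(t-s)},\qquad c_0=\theta(u_0-\delta).
\label{Gamma}
\end{equation}
To check this, take $j=s=0$. Since $Q_i+\lambda i\ge\max(G,\lambda i)$, the sum in $\Gamma$ is at most $C(1+G)e^{-\theta G}\le Ce^{-\theta(1-\epsilon)G}$. Apply the Cauchy--Schwarz inequality with Eqs.~(\ref{G}) and~(\ref{Aexp}). The resulting growth rate, divided by $\theta$, is at most
\[
\mu(p_0+\epsilon)-(1-\epsilon)(w_0-\delta/4+\lambda p).
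\]
This is below $-(u_0-\delta)$ for small $\epsilon$ and $p$ near $p_0$.

Entries occur at rate at most $\alpha$ and carry weight $e^{-\theta}$. Therefore
\begin{equation}
\av{V(t)}\le Ce^{-c_0t}V(0)+C.
\label{drift}
\end{equation}
In particular $\av V\le C$ in the stationary state of every finite road. If the entry clock is conditioned to be silent up to time $t$, Eq.~(\ref{drift}) holds without its last term.

We now estimate the feedback on the entrance. Take two roads of equal length with common rank clocks and a common entry clock. Suppose that the particles of rank below $k$ initially have the same positions on both, where $k=0$ is allowed. Let $v$ be the total weight of all other particles on the two roads. Let $\tau$ be the first time at which a particle enters one road only.

Before $\tau$, the argument for Eq.~(\ref{sources}) gives
\[
y_i(t)\ge\min\Big\{y_i'(t),\ \min_j\,[\,y_j(0)+Q_i^{j,0}(t)\,]\Big\},
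\]
where $j$ runs over the other particles of the first road. The same holds with the roads exchanged.

If the roads differ in $[1,\ell]$, then, possibly after exchanging them, some particle has $x_i\le\ell$ and $x_i<x_i'$. For that particle the second term provides the bound, so $\sum_jv_j(0)\Gamma^{j,0}(t)\ge e^{-\theta\ell}$. By Eq.~(\ref{Gamma}) and Markov's inequality,
\begin{equation}
\Prob(t<\tau,\ \text{roads differ in }[1,\ell]\text{ at }t)\le Cv\,e^{\theta\ell-c_0t}.
\label{screen}
\end{equation}
The time $\tau$ can occur only while the roads differ at site 1, and then it occurs at rate $\alpha$. Hence
\begin{equation}
\Prob(t<\tau<\infty)\le Cv\,e^{-c_0t}.
\label{tau}
\end{equation}

Any two such roads eventually have the same entries. With $U=V+V'$, we claim that
\begin{equation}
\Prob(\text{entries differ after }t)\le C[1+U(0)]e^{-ct}.
\label{forget}
\end{equation}
The proof combines a drift condition~\cite{MT} with repeated trials, as in Ref.~\cite{Kuczek}. By Eq.~(\ref{drift}), there are $T_0$ and $U_0$ such that $\av{U(T_0)}\le\frac34U(0)$ whenever $U(0)>U_0$. The probability that $U>U_0$ at all the times $0,T_0,\dots,nT_0$ is then at most $(3/4)^nU(0)/U_0$.

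Begin a trial at the first multiple of $T_0$ at which $U\le U_0$. The trial succeeds if the entries agree from then on. After a disagreement, begin a new trial by the same rule. Each trial succeeds with probability at least $e^{-\alpha K}/2$, for a fixed large $K$. The reason is that a silent period of length $K$ reduces the mean of $U$ to $CU_0e^{-c_0K}$, after which Eq.~(\ref{tau}) applies with $k=0$.

Let $\mathcal R$ be the number of periods from one trial to the next, with $\mathcal R=\infty$ on success. If $2n<\mathcal R<\infty$, then either the disagreement came after $n$ periods, or $U>U_0$ at the ends of all periods from $n$ to $2n$. Equations~(\ref{tau}) and~(\ref{drift}) bound both probabilities by $Ce^{-cn}$. For small $a>0$, the mean of $e^{a\mathcal R}$ on $\{\mathcal R<\infty\}$ is thus uniformly below one. Summing over the number of trials proves Eq.~(\ref{forget}).

Now use Eq.~(\ref{forget}) at the time $s=\delta t/[2(u_0-\delta)]$, and Eqs.~(\ref{drift}) and~(\ref{screen}) from $s$ to $t$. For $t\ge T_+\equiv\ell/(u_0-2\delta)$ this gives
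\begin{equation}
\Prob(\text{roads differ in }[1,\ell]\text{ at }t)\le C[1+U(0)]e^{-ct}.
\label{mix}
\end{equation}

These estimates define an autonomous entry process. Let the clocks run for all real times. Let $a_n^{(k)}$ count the entries in $(n-1,n]$ on an infinite road started empty at time $n-1-k$. All these variables are bounded by the number of entry rings in $(n-1,n]$. By Eqs.~(\ref{drift}) and~(\ref{forget}) they converge, as $k\to\infty$, to a stationary sequence $a_n$ with mean $J$. In every $L^q$ norm,
\begin{equation}
\|a_n-a_n^{(k)}\|_q\le Ce^{-ck}.
\label{local}
\end{equation}

Take a road of length $L$ with $\av{V(0)}\le C$. Compare it with the road started empty at time $n-1-k$, where $k=\min(n-1,\lfloor L/4\rfloor)$. The latter agrees with an infinite road unless its front, which advances at rate at most $r$, reaches $L$. Thus
\begin{equation}
\Prob[A(n)-A(n-1)\ne a_n]\le Ce^{-c\min(n,L)}.
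\label{finite}
\end{equation}
In particular $|J_L-J|\le Ce^{-cL}$.

For the regularity of $J$ we differentiate a telescoping series, as is done in subcritical percolation~\cite{Kesten81}:
\[
J=\av{a_1^{(0)}}+\sum_{k\ge0}\av{a_1^{(k+1)}-a_1^{(k)}}.
\]
Term $k$ involves a time window of length $k+2$. It depends only on the $n$ entry rings in that window and on the $M$ rings of the clocks of ranks $0,\dots,n-1$. A derivative of order $m$ in $(\alpha,p)$ multiplies the likelihood of these rings by at most $C(1+k+n+M)^m$. The $L^2$ norm of this factor is polynomial in $k$. By Eq.~(\ref{local}), every differentiated series converges uniformly, so $J$ is smooth.

For complex $\alpha'$, the likelihood ratio $(\alpha'/\alpha)^ne^{-(\alpha'-\alpha)(k+2)}$ has squared $L^2$ norm $\exp[(k+2)|\alpha'-\alpha|^2/\alpha]$. The series therefore converges uniformly in a complex disk, and $J$ is analytic in $\alpha$.

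To show that $\partial_\alpha J>0$, let $\eta^+$ denote the state $\eta$ with a particle added at site 1, and put
\[
\psi_s(\eta)=1+\av{A(s)}_{\eta^+}-\av{A(s)}_\eta .
\]
Monotonicity gives $\psi_s\ge0$. The effect of one extra entry ring is
\begin{equation}
\partial_\alpha\av{A(t)}_\emptyset=\int_0^t\av{[1-n_1(s)]\,\psi_{t-s}(\eta_s)}_\emptyset\,ds.
\label{russo}
\end{equation}
By Eq.~(\ref{drift}) and its silent version, $\Prob_\emptyset[V(s)\le v]\ge c(v)>0$ for all $s$ and each $v>0$. Site 1 is empty when $V<e^{-\theta}$. The backward and forward equations give $\psi_s(\emptyset)=\Prob_\emptyset[n_1(s)=0]$, which is therefore bounded below.

Suppose that $V(\eta)\le v\le1$. Couple $\eta$ with $\emptyset$, and $\eta^+$ with $\emptyset^+$. By Eq.~(\ref{tau}), with $k=0$ and $k=1$, the entries ever differ with probability at most $Cv$. By Eq.~(\ref{forget}), the difference in their numbers has a bounded second moment. Hence $|\psi_s(\eta)-\psi_s(\emptyset)|\le C\sqrt v$. Taking $v$ small bounds the integrand of Eq.~(\ref{russo}) from below, so $\partial_\alpha J>0$.

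We can now prove (P2). As a function of three independent rates $(\alpha,r,p)$, the current is nondecreasing in each and homogeneous of degree one. Thus $J$ is nondecreasing in $\alpha$ while $J/\alpha$ is nonincreasing, and $J$ is continuous in $\alpha$. Clearly $J\le\alpha<p$ for small $\alpha$. We need $J>p$ for large $\alpha$ when $u>0$.

Consider first $\alpha=\infty$, where site 1 is refilled at once, and let particle 0 start at site 1. Then $x_i\ge1-i+Q_i$ for all $i\ge0$. Rings on the road preserve this inequality by monotonicity. A waiting particle has $x_{i-1}\le1$, which keeps $1-i+Q_i\le0$.

By Eq.~(\ref{G}), for suitable $\lambda$ we have $G(t)\ge(w-u/2+\lambda p)t$ with probability tending to one. In that case $Q_i(t)\ge i$ for all $i\le(p+\epsilon)t$, where $\epsilon=u/[2(\lambda+1)]$. All these particles have entered by time $t$.

At finite $\alpha$, discard every particle ring that occurs while site 1 is empty. This slows the system. It produces the $\alpha=\infty$ process with an exponential pause of mean $1/\alpha$ at each entry. Hence $1/J\le1/(p+\epsilon)+1/\alpha$, and $J>p$ for large $\alpha$.

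The equation $J=p$ thus has a solution. It is unique because $\partial_\alpha J>0$ at every solution. Moreover, $J/p$ is a nondecreasing function of both $\alpha/p$ and $r/p$. Along $r=1-p$ this gives
\[
\partial_p(J/p)\le-(\alpha/p^2)\,\partial_\alpha J<0.
\]
The implicit function theorem completes the proof of (P2).

On the critical line $p=\lim_LJ_L\le J_1=\alpha/(1+\alpha)$. Also $J_L$ is at least the current of the ordinary ASEP with exit rate one. That current tends to $\alpha(1-\alpha)$ for $\alpha\le1/2$ and to $1/4$ otherwise~\cite{Derrida}. At $\alpha=0.2$ we obtain $0.16\le p_c\le1/6$, in agreement with the simulation value $0.16125(5)$.

\section{Exact results at criticality}
\label{critical}

Fix any point of the critical line, and let $u>0$ be the front velocity there. Let $N_\ell$ count the particles in $[1,\ell]$, so that $N_L=N_r$. Define, at the critical point,
\begin{equation}
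\sigma^2=p+\lim_{t\to\infty}\Var\,A(t)/t\qquad(L=\infty).
\label{sigma}
\end{equation}
The limit exists, and $p\le\sigma^2\le2p$. For a standard Brownian motion $B$, put
\[
M_\xi(s)=\max_{0\le t\le s}[B(t)+\xi t].
\]
In the next section we prove these facts about $\sigma$ and the following four statements.

(S1) Let $\ell\to\infty$ with $\ell\le L<\infty$. Let $(\alpha,p)$ approach the critical point in such a way that $(J-p)\sqrt{\ell/u}/\sigma$ tends to a finite limit $\xi$. Then, in the stationary state,
\begin{equation}
\frac{N_\ell}{\sigma\sqrt{\ell/u}}\to M_\xi(1)
\label{main}
\end{equation}
in distribution and with all moments.

(S2) Start instead from the empty road and take $\ell=L$. At time $t=sL/u$, with $s\ne1$, the limit in Eq.~(\ref{main}) becomes $M_\xi(\min(s,1))$. For $s>1$ the law of the whole configuration is within $Ce^{-cL}$ of the stationary law in total variation.

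(S3) On the populated side, take $L\to\infty$ first. As the critical point is approached, both the upper and the lower limit of $\rho_r$ equal
\begin{equation}
\frac{J-p}{u}\,[1+o(1)].
\label{beta}
\end{equation}

(S4) Let $\chi_2=\Var(N_r)/L$. For each $\epsilon>0$ there is a fixed neighborhood of the critical point in which $\chi_2\le4p/u+\epsilon$ for all large $L$.

By (P2), $J-p$ vanishes linearly in $\Delta=p_c-p$. Equation~(\ref{beta}) therefore gives $\beta=1$. The scaling variable $\xi$ is proportional to $\Delta L^{1/2}$, so $\nu=2$.

The scaling functions follow from the classical law of the Brownian maximum,
\begin{equation}
\Prob[M_\xi(1)\le y]=\Phi(y-\xi)-e^{2\xi y}\Phi(-y-\xi),
\label{law}
\end{equation}
where $y\ge0$ and $\Phi$ is the standard normal distribution function. For example,
\begin{equation}
\rho_r\simeq\frac{\sigma}{\sqrt{uL}}\Big[\xi\Phi(\xi)+\Phi'(\xi)+\frac{\Phi(\xi)-\frac12}{\xi}\Big].
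\end{equation}

At $\xi=0$ the law~(\ref{law}) is a half Gaussian, the shape that HPN observed. With the Binder cumulant $U_4=1-\av{N_r^4}/(3\av{N_r^2}^2)$, the critical values are
\begin{equation}
\av{N_\ell}\simeq\sigma\sqrt{\frac{2\ell}{\pi u}},\quad
\chi_2\to\Big(1-\frac2\pi\Big)\frac{\sigma^2}{u},\quad U_4\to0.
\label{values}
\end{equation}
The first is the integrated form of the $x^{-1/2}$ density profile seen numerically. The last can be compared with the finite-size estimate $0.08(3)$. The scaling function of $U_4$ tends to $-1$ as $\xi\to-\infty$ and to $2/3$ as $\xi\to+\infty$.

HPN fitted the maximum of $\chi_2$ either by $L^{0.17(3)}$ or by $\log L$, and favored the logarithm. By (S4), neither divergence occurs at the critical line, and $\gamma=0$ without a logarithm. At $\alpha=0.2$, Eq.~(\ref{ulow}) and $p_c\le1/6$ give $\chi_2<3.7$ near $p_c$ for large $L$.

HPN left the dynamic scaling open. By (S2), the critical road relaxes from the empty state in a time $L/u$, so this relaxation has dynamic exponent $z=1$.

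\section{Entrance and bulk separation}
\label{separate}

We compare the road with a queue. Place a marker behind all particles at time 0, and let $b(t)$ count the particles behind it. Each entry raises $b$ by one. The particle directly behind the marker has rank $b-1$, and we call it the marked particle. When $b\ge1$ and this particle has a nonlocal ring, it passes the marker and $b$ drops by one.

Let $\Pi(t)$ count the nonlocal rings of the clock of rank $b-1$, including those at $b=0$. It is a Poisson process of rate $p$. The usual reflection formula for a queue gives
\begin{equation}
b(t)=\max_{0\le s\le t}[Y(t)-Y(s)],\qquad Y=A-\Pi.
\label{queue}
\end{equation}

On an initially empty road, every particle that passes the marker leaves, so $N_\ell(t)\le b(t)$. Couple that road to a stationary one and apply Eq.~(\ref{mix}). Except with probability $Ce^{-c\ell}$, the stationary particle number at time $T_+$ satisfies
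\begin{equation}
N_\ell\le b(T_+),\qquad T_+=\ell/(u_0-2\delta).
\label{upper}
\end{equation}

For a lower bound we follow the position $X(t)$ of the marked particle, with $X=0$ when $b=0$. If it leaves by a local hop, we put $X=L+1$ and stop. Until then, all $b$ particles behind the marker lie in $[1,X]$.

Divide time into periods of length $S$, and write $X_n=X(nS)$. At the start of period $n$, launch a free cluster whose leader has the marked label. Let $F_n$ be the displacement of its front during the period, and let $R_n$ be the number of its particles that move. Let $H_n$ count the local rings of the clock of rank $b-1$. The $F_n$ are independent copies of $F(S)$. The variables $R_n$ and $H_n$ are Poisson, with means $S$ and $rS$. With $\zeta_n=1+R_n+H_n$, we have
\begin{equation}
X_{n+1}\le\max(X_n+F_n,\ \zeta_n),
\label{lindley}
\end{equation}
and $X\le X_n+\zeta_n$ within the period.

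To verify Eq.~(\ref{lindley}), note that $X$ increases only at a local ring of the marked particle, or from 0 to 1 at an entry. Hence $X_{n+1}\le\zeta_n$ if $b$ vanishes during the period or if $R_n\ge X_n$.

In the remaining case, place the leader of the free cluster at $X_n$. Its first $X_n$ particles then fill the sites $1,\dots,X_n$. Each is at or ahead of the real particle with the same label. Rings preserve this order, and so do entries at site 1. The marked label remains that of the free leader, and it stays among these $X_n$ labels because $R_n<X_n$. Thus $X_{n+1}\le X_n+F_n$.

Choose $S$ with $\av{F(S)}<(u_0+\delta)S$. Iterating Eq.~(\ref{lindley}) bounds $X(t)$ by a sum of consecutive $F_n$ plus two of the $\zeta_n$. These variables have exponential moments. A Chernoff bound and a sum over the end points show that $X\le\ell$ up to time $\ell/(u_0+2\delta)$, except with probability $Ce^{-c\ell}$. Start the marker in the stationary state. With the same exception, the particle number at that time satisfies
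\begin{equation}
N_\ell\ge b(T_-),\qquad T_-=\ell/(u_0+2\delta).
\label{lower}
\end{equation}

We next find the scaling limit of $Y$. Let $T$ be proportional to $\ell$, let $J-p=O(T^{-1/2})$, and suppose $\av{V(0)}\le C$. By Eq.~(\ref{finite}) we may replace the increments of $A$ by the $a_n$, with a total error that is bounded in every $L^q$.

We use Gordin's martingale approximation~\cite{Gordin}. Write $E_n$ for the conditional mean given the past up to time $n$, and put
\[
\omega_n=\sum_{m\ge n}(E_n-E_{n-1})a_m,\quad
\pi_n=\Pi(n)-\Pi(n-1)-p.
\]
Both sequences are martingale differences. The variable $a_m^{(m-n-1)}$ is independent of the past up to time $n$. Equation~(\ref{local}) therefore gives $\|E_na_m-J\|_q\le Ce^{-c(m-n)}$. It follows that $\omega_n$ has bounded moments and that $\sum_{m=1}^n(a_m-J-\omega_m)$ is bounded in every $L^q$.

By Burkholder's inequality, $\max_{t\le T}|Y(t)|/\sqrt T$ has bounded moments of all orders. So does $b(T)/\sqrt T$. The identity
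\[
\av{b(T)}=\av{A(T)}-pT+p\int_0^T\Prob[b(t)=0]\,dt
\]
then shows that the mean time spent at $b=0$ is $O(\sqrt T)$. For fixed $R$ we have $\Prob[b(t+1)=0]\ge c(R)\Prob[b(t)\le R]$. The mean time spent at $b\le R$ is thus also $O(\sqrt T)$.

In the definition of $\omega_n$, replace $a_m$ by $a_m^{(k)}$, and set it to zero if its window contains more than $R$ entry rings. Call the result $\tilde\omega_n$. By Eq.~(\ref{local}), $\|\omega_n-\tilde\omega_n\|_4$ is uniformly small when first $k$ and then $R$ are taken large. The sequence $\tilde\omega_n$ has a finite range of dependence, and its variance is continuous in $(\alpha,p)$. Hence $T^{-1}\sum_{n\le T}\omega_n^2$ converges in probability to the critical value of $\av{\omega_1^2}$. This value is the limit in Eq.~(\ref{sigma}). Likewise $T^{-1}\sum_{n\le T}\pi_n^2\to p$.

The cross term vanishes. The variable $\tilde\omega_n$ depends only on the entry clock and on the ranks $0,\dots,R-1$. The part of $\pi_n$ collected while $b>R$ comes from other clocks, and so has zero conditional covariance with $\tilde\omega_n$. The variance of the remaining part is $p$ times the mean time spent at $b\le R$ in $(n-1,n]$. The Cauchy--Schwarz inequality gives
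\[
\sum_{n\le T}\av{|E_{n-1}(\tilde\omega_n\pi_n)|}=O(T^{3/4}).
\]
The sum of the $\tilde\omega_n\pi_n$ differs from the sum of their conditional means by a martingale of order $\sqrt T$. Therefore $T^{-1}\sum_{n\le T}\omega_n\pi_n\to0$ in probability.

The martingale invariance principle~\cite{EK} states that martingales converge to Brownian motion if their largest jump tends to zero in the mean and their quadratic variation converges in probability to a linear function of time. We have verified both conditions for $T^{-1/2}\sum(\omega_n-\pi_n)$. Thus $Y(t)-(J-p)t$ scales to a Brownian motion with variance $\sigma^2$ per unit time. Equation~(\ref{queue}) and time reversal of this motion give
\begin{equation}
\frac{b(s\ell/u)}{\sigma\sqrt{\ell/u}}\to M_\xi(s)
\label{blimit}
\end{equation}
in distribution and with all moments.

Insert Eq.~(\ref{blimit}) into Eqs.~(\ref{upper}) and~(\ref{lower}), and let $\delta\to0$ after $\ell\to\infty$. The exceptional events do not affect the moments, since $N_\ell\le\ell$. This proves (S1).

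On an initially empty road, the bound on $X$ gives $N_r(t)=b(t)$ for $t\le T_-$, except with probability $Ce^{-cL}$. Together with Eqs.~(\ref{blimit}) and~(\ref{mix}), this proves (S2).

At fixed parameters with $J>p$, the same martingale bounds give $b(T)/T\to J-p$ in the mean. All limit points of $\rho_r$ therefore lie between $(J-p)/(u_0+2\delta)$ and $(J-p)/(u_0-2\delta)$. This proves (S3).

For (S4), start from the empty road and write $N_r=A-D$, where $D$ is the label of the last particle to have left. Let $O$ stand for $A$ or $D$, and let $\mathcal L$ be the generator of the process. Any single ring takes the state $(x_i)$ to a state between $(x_i)$ and the shifted state $(x_{i-1})$. The shifted state is the same physical configuration with $A$ and $D$ raised by one. By monotonicity, a ring therefore changes $h_s(x)=\av{O(t-s)}_x$ by an amount between 0 and 1.

Along the process, $h_s$ is a martingale that ends at $O(t)$. The squares of its jumps are at most the jumps themselves, so
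\begin{equation}
\Var\,O(t)\le\int_0^t\av{\mathcal Lh_s}\,ds=t\,\frac{d\av{O(t)}}{dt}.
\label{variance}
\end{equation}
For $O=A$ and $L=\infty$ this bounds the limit in Eq.~(\ref{sigma}) by $J=p$. Hence $\sigma^2\le2p$.

Now take $\ell=L$ and $t=T_+$. By Eq.~(\ref{mix}), the road is then stationary up to an error $Ce^{-cL}$. The entry and exit rates equal $J$ with the same accuracy. Equation~(\ref{variance}) gives $\chi_2\le4J/(u_0-2\delta)+Ce^{-cL}$, which proves (S4).

Only (P4) remains. If $p<p_*$ and $\alpha<\alpha_c(p)$, then $J<p$, and we take $(\alpha,p)$ itself as the reference point. Equation~(\ref{Aexp}) and the Cauchy--Schwarz inequality give $\av{e^{\kappa[Y(t)-Y(s)]}}\le Ce^{-c(t-s)}$ for small $\kappa$. Summing over unit intervals of $s$ in Eq.~(\ref{queue}) shows that $b(t)$ has an exponential tail, uniformly in $t$. Equation~(\ref{upper}) and $N_r\le L$ transfer this tail to $N_r$.

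If $p>p_*$, choose $S$ with $\av{F(S)}<0$. Place the marker ahead of all particles, so that $X$ is the position of the leader and $N_r\le X$. Equation~(\ref{lindley}) still holds, now with negative drift.

From any state, $K$ nonlocal rings of successive leaders within unit time, with no other move, bring $X$ to at most $L-K$. For large fixed $K$, Eq.~(\ref{lindley}) then shows that, with probability at least $1/2$, $X$ falls below $K$ within a time $CL$ without exceeding $L$. Another $K$ such rings empty the road. Thus the road empties within a time $CL$ with probability at least $c$.

A stationary road has therefore been empty during the last $L^2$ time units, except with probability $Ce^{-cL}$. Applying Eq.~(\ref{lindley}) from the first such moment gives
\[
\Prob(N_r>n)\le Ce^{-cn}+CL^2e^{-cL}.
\]
Since $N_r\le L$, this proves (P4).

\section{Conclusions}
\label{ending}

We have derived the ER phase boundary and the scaling limit along the critical line for the ASEP with nonlocal hopping. A positive front velocity screens the entrance from the rest of the road. Near the critical line the particle number then behaves as a queue with arrival rate $J$ and service rate $p$, run for the crossing time $L/u$. This proves the exponents proposed by HPN, supplies the scaling functions and the relaxation time, and corrects their conclusion about the density fluctuations.

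The front velocity enters both parts of the phase boundary. Its zero $p_*$ is the threshold beyond which no entry rate can populate the road, and the simulation value $0.300(2)$ lies within our bounds. It also sets the amplitudes in Eqs.~(\ref{beta}) and~(\ref{values}), which diverge as $p\to p_*$ along the critical line.

Our estimates do not cover $p=p_*$ itself. We have not shown that the density jumps there, or that $\alpha_c(p)$ stays finite as $p\to p_*$. A jump would suggest that a fluid of positive density can coexist with macroscopic gaps, whereas Ref.~\cite{RK} argues against such coexistence on a ring. The order of this transition therefore deserves another look. Closed forms for $u$, $J$, and $\sigma$, and the analyticity of $J$ in $p$, also remain open.

\end{document}
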